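# Sharp entropic stability in Cramér's theorem: optimal dependence on the noise level and the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be independent random vectors in $\mathbb R^d$ with $\operatorname{Cov}(X+Y)=I$, and let $X_\sigma,Y_\sigma$ be their regularizations by Gaussian noise of variance $\sigma^2\le1$. We prove that if $X_\sigma+Y_\sigma$ is within $\varepsilon$ of a normal law in relative entropy, then $X_\sigma$ is within
$$C\,\frac{d^2\log^2(e/\sigma)}{\sigma^2\log(1/\varepsilon)}$$
of a normal law. Whenever this bound is at most 1, it is optimal up to an absolute constant, simultaneously in $d$, $\sigma$ and $\varepsilon$. The previous bound, due to Bobkov, Chistyakov and Götze, is $C\sigma^{-6}/\log(1/\varepsilon)$, for $d=1$ and small $\varepsilon$. On the line we also obtain the optimal inequality for the Fisher information distance.

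## 1. Introduction

For a random vector $U$ with nondegenerate covariance, let $D(U)$ be its relative entropy with respect to the normal law with the same mean and covariance. Write $U_\sigma=U+\sigma Z$, where $Z$ is a standard normal vector independent of everything else. Different vectors receive independent noises. On the line, let $J(U)=\operatorname{Var}(U)\,\mathcal I(U)-1$, where $\mathcal I$ is the Fisher information.

Call a pair $(X,Y)$ *admissible* if $X,Y$ are independent and $\operatorname{Cov}(X+Y)=I$. Throughout, $0<\sigma\le1$ and
$$\ell=\log(e/\sigma).$$
The letters $c,C$, with or without indices, denote positive **absolute** constants. In particular, they do not depend on $d$. Unindexed constants may change from line to line.

### Previous results

Cramér's theorem says that independent summands of a normal variable are normal. Its stability in the Kolmogorov and Lévy metrics was quantified by Sapogov, Senatov, Chistyakov and Golinskii, among others; see [1, 3]. For random vectors, see [7] for the uniform metric and [6] for a qualitative statement in the Lévy–Prokhorov metric.

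Stability in relative entropy fails without regularization (see [1]). The best result I know of is due to Bobkov, Chistyakov and Götze [2, Theorems 1.1 and 1.2], improving their earlier work [1]. For $d=1$ and admissible pairs,
$$D(X_\sigma+Y_\sigma)\ge e^{C\sigma^{-6}\log\sigma}\Big(e^{-C\sigma^{-6}/D(X_\sigma)}+e^{-C\sigma^{-6}/D(Y_\sigma)}\Big),\tag{1.1}$$
$$J(X_\sigma+Y_\sigma)\ge e^{C\sigma^{-6}(\log\sigma)^3}\Big(e^{-C\sigma^{-6}/J(X_\sigma)}+e^{-C\sigma^{-6}/J(Y_\sigma)}\Big).\tag{1.2}$$
They also showed that the exponential form is correct for each fixed $\sigma$.

### New results

For $L>0$ define
$$\Delta_d(\sigma,L)=\sup\big\{D(X_\sigma):\ (X,Y)\text{ admissible in }\mathbb R^d,\ D(X_\sigma+Y_\sigma)\le e^{-L}\big\},\qquad \kappa=\frac{\ell^2}{\sigma^2L}.$$

**Theorem 1.** *For all $d\ge1$, $0<\sigma\le1$ and $L>0$:*

(a) $\Delta_d(\sigma,L)\le Cd\log(1+d\kappa)\le Cd^2\kappa$.

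(b) $\Delta_d(\sigma,L)\ge c\min\{1,d^2\kappa\}$.

(c) $\Delta_1(\sigma,L)\ge c\log(1+\kappa)$ *if $L\ge1$.*

By (a), every admissible pair in $\mathbb R^d$ satisfies
$$\boxed{\,D(X_\sigma+Y_\sigma)\ \ge\ \exp\Big\{-\frac{C\,d^2\log^2(e/\sigma)}{\sigma^2\max\{D(X_\sigma),D(Y_\sigma)\}}\Big\}.\,}$$
Compared with (1.1), the prefactor is gone, $\sigma^{-6}$ is replaced by $\sigma^{-2}\log^2(e/\sigma)$, and the dimension is arbitrary. By (b), none of the factors $d^2$, $\sigma^{-2}$, $\log^2(e/\sigma)$ can be improved. In particular, along any sequence of parameters, $\Delta_d\to0$ if and only if $d^2\kappa\to0$.

On the line, (a) and (c) give $\Delta_1\asymp\log(1+\kappa)$ for all $\sigma$ and all $L\ge1$. For large $d$ and $d^2\kappa\gg1$, where stability fails, I do not claim that (a) is optimal.

Part (a) follows from a bound that takes the covariance of $X$ into account. It improves the factor $\operatorname{Var}(X_\sigma)^{-3}$ of [2, Section 9].

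**Theorem 2.** *Let $(X,Y)$ be admissible in $\mathbb R^d$, with $D(X_\tau+Y_\tau)\le e^{-L}$ for some $\tau\in[0,1]$. Let $0<\sigma\le1$, and let $\lambda\in[\sigma^2,1]$ satisfy $\operatorname{Cov}(X_\sigma)\succeq\lambda I$. Put $\Lambda=L/\log^2(e/\lambda)$. If $\sigma^2\Lambda\ge C_0d$, then*
$$D(X_\sigma)\le \frac{Cd^2}{\lambda\Lambda}+e^{-c\sigma^2\Lambda}.$$

The next theorem is the optimal form of (1.2).

**Theorem 3.** *Let $d=1$ and $0<\sigma\le1$.*

(a) *Every admissible pair satisfies*
$$J(X_\sigma+Y_\sigma)\ge D(X_\sigma+Y_\sigma)\ge\exp\Big\{-C\frac{\ell^2}{\sigma^2}\Big(\ell+\frac1{J(X_\sigma)}\Big)\Big\}.$$

(b) *For every $0<\delta\le c$ there is an admissible pair with*
$$J(X_\sigma)\ge\delta,\qquad J(X_\sigma+Y_\sigma)\le\exp\Big\{-c\frac{\ell^2}{\sigma^2}\Big(\ell+\frac1\delta\Big)\Big\}.$$

### Methods and credit

The truncation step is Sapogov's, as used in [1, 2]. The ridge property of Laplace transforms was used in this problem by Senatov (see [1]). Lemma 4 localizes a reflection argument of Michelen–Sahasrabudhe [9] and Eremenko–Fryntov [5]; see also [4].

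The passage from cumulants to entropy (Section 4) replaces the pointwise saddle-point analysis of [2] with an $L^2$ argument based on the Bargmann transform. The lower bounds develop the cancellation of cubic cumulants in [2, Section 11]. Lemma 7 is a simple relative of high-dimensional saddle-point estimates such as those in [8]. The function built in Section 7 produces the factors $d^2$ and $\ell^2$ at the same time.

## 2. Preliminaries

For $z,w\in\mathbb C^d$, write $z\cdot w=\sum z_jw_j$, and let $|z|$ be the Hermitian norm. The norm $\|D^jg\|$ is the supremum of $|D^jg[e_1,\dots,e_j]|$ over real unit vectors. The standard normal density is $\varphi$.

The functional $D$ is affine invariant, and $D(U)\le D(U\|G)$ for every nondegenerate normal vector $G$. By data processing, adding an independent normal vector does not increase $D$. In terms of mutual information,
$$D(X_\sigma)=\tfrac12\log\det\big(I+\sigma^{-2}\operatorname{Cov}X\big)-I(X;X_\sigma).\tag{2.1}$$
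Since $I(X;X_\sigma)$ is nonincreasing in $\sigma$,
$$D(X_\sigma)\le D(X_\tau)+d\log(\tau/\sigma)\qquad(\sigma\le\tau).\tag{2.2}$$

If $Q$ is a homogeneous polynomial of degree $n$ and $z=x+iy$, then
$$Q(z)=\frac{2^n}{2\pi}\int_0^{2\pi}Q(x\cos t+y\sin t)\,e^{int}\,dt,\tag{2.3}$$
because $x\cos t+y\sin t=(ze^{-it}+\bar ze^{it})/2$. Also $|B(x\cos t+y\sin t)|\le|Bz|$ for every real matrix $B$.

We use three standard inequalities.

* **Maurey–Pisier.** For Lipschitz $f$, $\ \mathbf Ee^{f(Z)-\mathbf Ef(Z)}\le\mathbf E\exp(\pi^2|\nabla f(Z)|^2/8)$.
* **Brascamp–Lieb.** If a probability measure $\nu$ has density proportional to $e^{-A}$ on a ball, and $D^2A\succeq mI$ there, then $\operatorname{Var}_\nu f\le m^{-1}\int|\nabla f|^2d\nu$.
* **Hypercontractivity.** For a real polynomial $H$ of degree 3, $\ \mathbf EH(Z)^4\le3^6(\mathbf EH(Z)^2)^2$.

## 3. Coefficients of a ridge function

**Lemma 4.** *Let $K(w)=\sum k_nw^n$ be holomorphic in the disc $|w|<2T$ and real on the real axis. Suppose that $|K''|\le A$ and $\operatorname{Re}K(x+iy)\le K(x)$ in this disc. Then for $0<r\le T/2$ and $n\ge3$,*
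$$|k_n|\le\big(K''(0)+\pi Ae^{-\pi T/(4r)}\big)\,r^{2-n}.$$

*Proof.* Let $u(x,y)=\operatorname{Re}K(x+iy)$. Then $u_y=-\operatorname{Im}K'$ and $|u_y|\le A|y|$. Fix $0<a\le r$. On the rectangle $|x|\le T$, $0\le y\le a$, consider the harmonic functions
$$h(x,y)=u(x,y)-u(x,2a-y),\qquad b(x,y)=2Aa^2\cos\frac{\pi y}{2a}\cdot\frac{\cosh(\pi x/2a)}{\cosh(\pi T/2a)}.$$
Both vanish for $y=a$ and are nonnegative for $y=0$. On the vertical sides, $|h|\le2Aa(a-y)\le b$. By the minimum principle, $h+b\ge0$ on the rectangle. Hence $\partial_y(h+b)\le0$ on $y=a$. For $|x|\le T/2$ this gives
$$\operatorname{Im}K'(x+ia)\ge-\frac{\pi Aa}2\,\frac{\cosh(\pi x/2a)}{\cosh(\pi T/2a)}\ge-\eta a,\qquad \eta:=\pi Ae^{-\pi T/(4r)}.$$

Thus $g(w)=K'(w)+\eta w=\sum g_jw^j$ has real coefficients, and $\operatorname{Im}g(re^{it})\ge0$ for $0\le t\le\pi$. We use Rogosinski's argument for typically real functions. Since $|\sin jt|\le j\sin t$,
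$$|g_j|r^j=\frac2\pi\Big|\int_0^\pi\operatorname{Im}g(re^{it})\sin jt\,dt\Big|\le j\,g_1r.$$
Finally, $g_1=K''(0)+\eta$, and $g_{n-1}=nk_n$ for $n\ge3$. ∎

## 4. From cumulants to relative entropy

Let $\gamma$ be the probability measure on $\mathbb C^d$ with density $\pi^{-d}e^{-|\zeta|^2}$.

**Lemma 5.** *Let $R^2\ge Cd$ with $C$ large. Let $\Psi$ be holomorphic near a closed set $\Omega\supset\{|\zeta|\le R\}$, with*
$$|\Psi(\zeta)|\le\tfrac14|\zeta|^2\min\{1,|\zeta|/R\}\quad\text{on }\Omega.\tag{4.1}$$
*Then $\int_\Omega|e^\Psi|^2d\gamma\le\exp(Cd^2/R^2)$.*

*Proof.* Under $\gamma$, the variable $\Gamma=|\zeta|^2$ satisfies $\mathbf Ee^{t\Gamma}=(1-t)^{-d}$ for $t<1$. So the part of $\Omega$ where $|\zeta|>R/24$ contributes at most
$$\mathbf E\,e^{\Gamma/2}\mathbf 1_{\{\Gamma>(R/24)^2\}}\le4^de^{-(R/48)^2}\le C/R^2.$$

Let $\chi$ be the radial cutoff that equals 1 for $|\zeta|\le R/24$, equals 0 for $|\zeta|\ge R/12$, and is linear in $|\zeta|$ in between. Put $f=2\chi\operatorname{Re}\Psi$. It suffices to bound $\int e^fd\gamma$.

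Averaging over the rotations $\zeta\mapsto e^{it}\zeta$ gives $\int f\,d\gamma=0$. Cauchy's estimate gives $|\nabla\operatorname{Re}\Psi|\le2|\zeta|^2/R$ for $|\zeta|\le R/2$, so $|\nabla f|\le5|\zeta|^2/R$. The real coordinates of $\zeta$ have variance $1/2$, so the Maurey–Pisier inequality yields
$$\int e^fd\gamma\le\mathbf E\exp\big(16\,\Gamma^2R^{-2}\mathbf 1_{\{\Gamma\le R^2/144\}}\big).$$

Let $V=(\Gamma-4d)_+$. Then $\mathbf P(V>t)\le2^de^{-2d-t/2}\le e^{-t/2}$, and $16\Gamma^2\le512d^2+32V^2$. When $\Gamma\le R^2/144$ we have $32V^2/R^2\le V/4$. Therefore
$$\int e^fd\gamma\le e^{512d^2/R^2}\big(1+32R^{-2}\,\mathbf EV^2e^{V/4}\big)\le e^{Cd^2/R^2}.\qquad∎$$

**Proposition 6.** *Let $U$ be a bounded centered random vector. Let $\Sigma=\operatorname{Cov}(U_\sigma)$ have least eigenvalue $\mu$. Suppose that for $z\in\mathbb C^d$ with $|z|\le r$,*
$$\mathbf Ee^{z\cdot U_\sigma}=\exp\big(\tfrac12z\cdot\Sigma z+\psi(z)\big),\qquad|\psi(z)|\le\frac{|z|}{4r}\,|\Sigma^{1/2}z|^2,$$
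*with $\psi$ holomorphic. If $\sigma^2r^2\ge Cd$ with $C$ large, then*
$$D(U_\sigma)\le\frac{Cd^2}{\mu r^2}+e^{-c\sigma^2r^2}.$$

*Proof.* Put $s=\sigma r$, $R=\sqrt\mu\,r\ge s$ and $B=\sigma\Sigma^{-1/2}$, so that $\|B\|\le1$. Let $p$ be the density of $W=\Sigma^{-1/2}U_\sigma$, and let $M(\zeta)=\mathbf Ee^{\zeta\cdot W}$. The set $\Omega=\{|B\zeta|\le s\}$ contains the ball of radius $R$. On $\Omega$ we have $M=e^{\zeta\cdot\zeta/2+\Psi}$, where $\Psi(\zeta)=\psi(\Sigma^{-1/2}\zeta)$ satisfies (4.1).

Let $\mathcal E=\{\xi\in\mathbb R^d:|B\xi|\le s/2\}$. Then $\mathcal E+i\mathcal E\subset\Omega$.

*Step 1: high frequencies.* Fix $\xi\in\mathbb R^d$. Since $W=\Sigma^{-1/2}U+BZ$,
$$|M(\xi+i\eta)|^2=e^{-|B\eta|^2}\int e^{i\eta\cdot u}\,d\nu(u)$$
for a finite *positive* measure $\nu$, namely a multiple of the symmetrized exponential tilt of the law of $\Sigma^{-1/2}U$. For $t>0$,
$$\int e^{(1-t)|B\eta|^2}|M(\xi+i\eta)|^2d\eta=\frac{(\pi/t)^{d/2}}{\det B}\int e^{-|B^{-1}u|^2/(4t)}\,d\nu(u).$$
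Comparing $t=1/2$ with $t=1$ gives
$$\int e^{|B\eta|^2/2}|M(\xi+i\eta)|^2d\eta\le2^{d/2}\int|M(\xi+i\eta)|^2d\eta.$$
So the complement of $\mathcal E$ carries at most a fraction $2^{d/2}e^{-s^2/8}$ of the last integral. Since $s^2\ge Cd$,
$$\int_{\mathbb R^d}|M(\xi+i\eta)|^2d\eta\le(1+e^{-cs^2})\int_{\mathcal E}|M(\xi+i\eta)|^2d\eta.\tag{4.2}$$
On $\mathcal E$ we have $|M(i\eta)|^2\le e^{-|\eta|^2/2}$. Hence Plancherel's theorem and (4.2) with $\xi=0$ give
$$\int p^2\le2(2\pi)^{-d/2}\le1.\tag{4.3}$$

*Step 2: a localized $\chi^2$ bound.* Define
$$\omega(x)=\mathbf P\Big(\frac{x+Z}2\in\mathcal E\Big)=2^d\varphi(x)\int_{\mathcal E}e^{2\xi\cdot x-2|\xi|^2}d\xi.$$
Plancherel's theorem, applied to $p(x)e^{\xi\cdot x}$, gives
$$\int\omega\,\frac{p^2}\varphi=\pi^{-d}\int_{\mathcal E}\int_{\mathbb R^d}|M(\xi+i\eta)|^2e^{-2|\xi|^2}\,d\eta\,d\xi.$$
For $\zeta=\xi+i\eta\in\Omega$, the integrand equals $|e^{\Psi(\zeta)}|^2e^{-|\zeta|^2}$. By (4.2) and Lemma 5,
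$$\int\omega\,\frac{p^2}\varphi\le Q:=(1+e^{-cs^2})\,e^{Cd^2/R^2}.\tag{4.4}$$

*Step 3: the remaining mass.* For real $\xi$ with $|\xi|\le s$ we have $M(\xi)\le e^{3|\xi|^2/4}$. In particular, the coordinates of $W$ have bounded fourth moments, so $\mathbf E|W|^4\le Cd^2$.

For a unit vector $\theta$, Chernoff's bound with parameter $s/5$ gives $\mathbf P(\theta\cdot(W+Z)>s/2)\le e^{-s^2/20}$. A $\frac12$-net of the sphere with at most $5^d$ points then gives
$$\delta:=\int(1-\omega)p=\mathbf P(|B(W+Z)|>s)\le\mathbf P(|W+Z|>s)\le5^de^{-s^2/20}\le e^{-cs^2}.$$

Now split
$$D(W)=\int\omega p\log\frac p\varphi+\int(1-\omega)p\log p+\int(1-\omega)p\log\frac1\varphi.$$
By Jensen's inequality and (4.4), the first term is at most $(1-\delta)\log\frac Q{1-\delta}\le\log Q+\delta$. By Jensen's inequality and (4.3), the second is at most $\delta\log(1/\delta)$. By Cauchy–Schwarz, the third is at most $Cd\sqrt\delta$. The sum is at most $Cd^2/R^2+e^{-cs^2}$. ∎

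## 5. The upper bounds

### Proof of Theorem 2

We may assume that $X,Y$ are centered. Put $X'=Y+\sqrt2Z$ and $S=X+X'$. Then $\operatorname{Cov}S=3I$ and $D(S)\le e^{-L}$. The hypothesis gives $L\ge C_0d/\sigma^2$. So, for $C_0$ large, fixed powers of $L$, $d$ and $1/\sigma$ can be absorbed in $e^{-cL}$.

*Step 1: truncation.* Let $G\sim N(0,3I)$ and $N=\sqrt L$. Pinsker's inequality gives $\|P_S-P_G\|_{\rm TV}\le\sqrt2\,e^{-L/2}$. From $\mathbf Ee^{|G|^2/12}=2^{d/2}$ we get $\mathbf E|G|^2\mathbf 1_{\{|G|>N/2\}}\le e^{-cL}$. Since $\mathbf E|S|^2=\mathbf E|G|^2$,
$$\mathbf E|S|^2\mathbf 1_{\{|S|>N/2\}}\le\mathbf E|G|^2\mathbf 1_{\{|G|>N/2\}}+\tfrac L4\|P_S-P_G\|_{\rm TV}\le e^{-cL}.$$

By Chebyshev's inequality, $\mathbf P(|X'|\le N/2)\ge1/2$. If $|X|>N$ and $|X'|\le N/2$, then $|S|\ge|X|/2>N/2$. By independence,
$$\mathbf E|X|^2\mathbf 1_{\{|X|>N\}}\le8\,\mathbf E|S|^2\mathbf 1_{\{|S|>N/2\}}\le e^{-cL}.\tag{5.1}$$
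The same bound holds for $X'$.

Let $\tilde X,\tilde X'$ be independent, with the laws of $X,X'$ conditioned on the ball of radius $N$. By (5.1), each of
$$\|P_{\tilde X+\tilde X'}-P_G\|_{\rm TV},\qquad|\mathbf E\tilde X|,\qquad|\mathbf E\tilde X'|,\qquad\|\operatorname{Cov}\tilde X-\operatorname{Cov}X\|$$
is at most $e^{-c_1L}$. Put $U=\tilde X-\mathbf E\tilde X$ and $\Sigma=\operatorname{Cov}(U_\sigma)$. Then $\frac\lambda2I\preceq\Sigma\preceq3I$.

*Step 2: a zero-free disc.* Let $T=c_2\sqrt L$, with $c_2$ small in terms of $c_1$. For $C_0$ large, $T\ge1$. Let $\theta$ be a real unit vector and $w\in\mathbb C$ with $|w|\le4T$. By Cauchy–Schwarz,
$$\big|\mathbf Ee^{w\theta\cdot\tilde X}\,\mathbf Ee^{w\theta\cdot\tilde X'}-e^{3w^2/2}\big|\le e^{-c_1L/2}\big(e^{16TN}+e^{96T^2}\big)^{1/2}\le\tfrac12e^{-24T^2}\le\tfrac12\big|e^{3w^2/2}\big|.$$
Hence $K(w)=\log\mathbf Ee^{w\theta\cdot U}$ is holomorphic for $|w|\le4T$, with $K(0)=0$.

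For real $x$, Jensen's inequality gives $\mathbf Ee^{x\theta\cdot\tilde X'}\ge e^{-|x|}$. So throughout the disc,
$$\operatorname{Re}K(x+iy)\le K(x)\le\log2+24T^2+8T\le CT^2.$$
The Borel–Carathéodory and Cauchy inequalities now give $|K''|\le A$ for $|w|\le2T$, where $A$ is an absolute constant.

*Step 3: cumulants.* Take $r_0=cT/\log(e/\lambda)$, with $c$ so small that $r_0\le T/2$ and $\pi Ae^{-\pi T/(4r_0)}\le\lambda$. Note that $K''(0)+\lambda\le3\,\theta\cdot\Sigma\theta$.

Let $\psi_n$ be the homogeneous term of degree $n$ in the Taylor series of $\log\mathbf Ee^{z\cdot U}$. Lemma 4, applied in every direction $\theta$, gives
$$|\psi_n(x)|\le3|\Sigma^{1/2}x|^2(|x|/r_0)^{n-2}\qquad(x\in\mathbb R^d,\ n\ge3).$$
By (2.3), the same bound holds on $\mathbb C^d$ with an extra factor $2^n$. Therefore
$$\sum_{n\ge3}|\psi_n(z)|\le48\,|\Sigma^{1/2}z|^2\,|z|/r_0\qquad(|z|\le r_0/4).$$
By analytic continuation, Proposition 6 applies with $\psi=\sum_{n\ge3}\psi_n$ and $r=r_0/192$. Since $r^2=c\Lambda$,
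$$D(U_\sigma)\le\frac{Cd^2}{\lambda\Lambda}+e^{-c\sigma^2\Lambda}.$$

*Step 4: removing the truncation.* Let $G^*\sim N(\mathbf E\tilde X,\Sigma)$. Since $\sigma^2I\preceq\Sigma\preceq3I$,
$$D\big(N(x,\sigma^2I)\,\|\,G^*\big)\le\frac d2\log\frac3{\sigma^2}+\frac{|x-\mathbf E\tilde X|^2}{2\sigma^2}.$$
The law of $X_\sigma$ is a mixture of the law of $\tilde X_\sigma$ and the laws $N(x,\sigma^2I)$ with $|x|>N$. By convexity of relative entropy and (5.1),
$$D(X_\sigma)\le D(X_\sigma\|G^*)\le D(U_\sigma)+e^{-cL}.$$
Since $L\ge\sigma^2\Lambda\ge C_0$, the theorem follows. ∎

### Proof of Theorem 1(a)

For $0<t\le1$ let $\kappa(t)=\log^2(e/t)/(t^2L)$. Apply Theorem 2 with noise level $t$ and $\lambda=t^2$. Then $t^2\Lambda\ge1/(4\kappa(t))$, so for a small $c_0$,
$$d\kappa(t)\le c_0\quad\Longrightarrow\quad D(X_t)\le Cd^2\kappa(t).$$
This proves (a) when $d\kappa\le c_0$.

Otherwise, let $t$ be the largest number in $[\sigma,1]$ with $d\kappa(t)\ge c_0$. Either $d\kappa(t)=c_0$ or $t=1$. In both cases $D(X_t)\le Cd$, using (2.1) in the second case. Also $(t/\sigma)^2\le\kappa/\kappa(t)\le d\kappa/c_0$. By (2.2),
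$$D(X_\sigma)\le Cd+\tfrac d2\log(d\kappa/c_0)\le Cd\log(1+d\kappa).\qquad∎$$

## 6. Completing a summand to an almost normal sum

**Lemma 7.** *Let $g:\mathbb R^d\to\mathbb C$ be $C^3$, with $g(-y)=\overline{g(y)}$, $g(0)=0$ and $\nabla g(0)=0$. Let $1\le m\le M$. Suppose that for all $y$,*
$$\|D^2g(y)\|,\ \|D^3g(y)\|\le M,\qquad-\operatorname{Re}g(y)\ge\max\big\{|y|^2,\ m\min(1,|y|^2)\big\}.$$
*If $m^3/M^2\ge4d(d+\log M)$, then $\int e^{g(y)}dy>0$.*

*Proof.* Write $g=-A+iV$, with $A$ even and $V$ odd. Then $\int e^g=\int e^{-A}\cos V$. Since $D^2A(0)\succeq2mI$, we have $D^2A\succeq mI$ on the ball $\mathcal B=\{|y|\le m/M\}$. Since $D^2V(0)=0$, we have $|\nabla V(y)|\le M|y|^2/2$.

Let $I_0=\int_{\mathcal B}e^{-A}$, and let $\nu$ have density $e^{-A}/I_0$ on $\mathcal B$. Apply the Brascamp–Lieb inequality in turn to the coordinates, to $|y|^2$, and to $V$. This gives
$$\int|y|^2d\nu\le\frac dm,\qquad\int|y|^4d\nu\le\frac{5d^2}{m^2},\qquad\int V^2d\nu\le\frac{5M^2d^2}{4m^3}\le1.$$
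Hence $\int_{\mathcal B}e^{-A}\cos V\ge I_0/2$.

Since $m\ge d$, the cube $[-1/M,1/M]^d$ lies in $\mathcal B$, and $A\le M|y|^2/2\le1/2$ on it. So $I_0\ge M^{-d}$. Outside $\mathcal B$ we have $A\ge\frac12m^3/M^2+\frac12|y|^2$. Therefore
$$\int_{\mathcal B^c}e^{-A}\le(2\pi)^{d/2}e^{-2d^2}M^{-2d}<I_0/2.\qquad∎$$

We apply the lemma through the following inversion formula. Suppose that $H$ is entire, real on $\mathbb R^d$, and $H(0)=0$. Suppose also that $\operatorname{Re}H(x+iy)\le H(x)-c|y|^2$ for all $y$ and all $x$ in a ball about 0. By Cauchy's theorem,
$$q(u)=(2\pi)^{-d}\int e^{H(x+iy)-(x+iy)\cdot u}\,dy\tag{6.1}$$
does not depend on $x$ in that ball. The function $q$ is real, decays exponentially, and satisfies $\int e^{iy\cdot u}q(u)\,du=e^{H(iy)}$. For every $t>0$, the value $q(\nabla H(x))$ is a positive multiple of $\int e^g$, where
$$g(y)=H(x+ity)-H(x)-ity\cdot\nabla H(x).\tag{6.2}$$

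**Proposition 8.** *Let $T\ge Cd$ with $C$ large. Let $X$ be centered, with $\mathbf Ee^{z\cdot X}=e^{K(z)}$ for an entire function $K$ with $K(0)=0$. Suppose that $\|D^2K(z)\|\le1/16$ whenever $|\operatorname{Re}z|\le4T$. Then there is $Y$ such that $(X,Y)$ is admissible and $D(X+Y)\le e^{-cT^2}$.*

*Proof.* Let $H(z)=\frac12z\cdot z-K(2z)$. For $|x|\le2T$ we have $\|D^2H(x+iy)-I\|\le1/4$, and hence
$$\operatorname{Re}H(x+iy)\le H(x)-\tfrac38|y|^2.$$
For $|x|\le T$, Cauchy's estimate gives $\|D^3H(x+iy)\|\le1/(4T)$.

Define $q$ by (6.1). For $|x|\le T$, Lemma 7 applies to (6.2) with $t=T$, $m=T^2/4$ and $M=2T^2$. So $q(\nabla H(x))>0$. If $|u|\le T/2$, then $x\mapsto u+x-\nabla H(x)$ is a contraction of the ball $|x|\le T$. Its fixed point satisfies $\nabla H(x)=u$. Thus $q(u)>0$ for $|u|\le T/2$.

For $|u|>T/2$, use (6.1) with $x=Tu/(2|u|)$. Since $K\ge0$ on $\mathbb R^d$,
$$|q(u)|\le e^{T^2/8-T|u|/2}\le e^{-T|u|/4}.$$
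So the negative part $q_-$ is at most 1, and
$$\int(1+|u|^2)q_-(u)\,du\le e^{-T^2/16}\int(1+|u|^2)e^{-T|u|/8}du\le Ce^{-T^2/16}.$$
The last step uses $|u|\ge d^{-1/2}\sum|u_j|$ and $T\ge Cd$.

Let $\delta=\int q_-$. Let $Y^0$ be independent of $X$, with density $q_+/(1+\delta)$. Since $P_{2X}*q=\varphi$, the vector $S=2X+Y^0$ has density $(\varphi+\rho)/(1+\delta)$, where $\rho=P_{2X}*q_-$. Here
$$0\le\rho\le1,\qquad\int\rho=\delta,\qquad\int(1+|u|^2)\rho\le e^{-cT^2}.$$
In particular $\operatorname{Cov}S\preceq2I$. If $\delta=0$ then $D(S)=0$. Otherwise, by convexity,
$$D(S)\le\int\rho\log\frac{\rho}{\delta\varphi}\le\delta\log\frac1\delta+\int\rho\log\frac1\varphi\le e^{-cT^2}.$$
Finally, take $Y=Y^0/2+G$, with an independent $G\sim N(0,I-\frac14\operatorname{Cov}S)$. Then $X+Y=S/2+G$ has covariance $I$, and $D(X+Y)\le D(S)$. ∎

## 7. The lower bounds

**Proposition 9.** *For all $d\ge1$, $0<\sigma\le1$ and $R\ge C_1d$, there is an admissible pair in $\mathbb R^d$ with*
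$$D(X_\sigma)\ge\frac{cd^2}{R^2},\qquad D(X+Y)\le\exp\Big(-c_3\frac{R^2\ell^2}{\sigma^2}\Big).$$

*Proof.* *Step 1: a cubic form.* There is a real homogeneous cubic polynomial $P$ with
$$|P(z)|\le|z|^3\ \text{ on }\mathbb C^d,\qquad\int|P|^2d\gamma\ge cd^2.\tag{7.1}$$
For $d\le2$ take $P=z_1^3$. Otherwise let $n=\lfloor d/3\rfloor$, and consider the trilinear form $\sum_{i,j,k\le n}\epsilon_{ijk}u_iv_jw_k$ with independent random signs.

At fixed real unit vectors, its modulus exceeds $t$ with probability at most $2e^{-t^2/2}$. Its norm is at most twice its maximum modulus over triples from a $\frac16$-net of the sphere, and such a net can be chosen with at most $13^n$ points. So for some choice of signs the norm is at most $C\sqrt n$. By (2.3),
$$P(z)=\frac1{8C\sqrt n}\sum_{i,j,k\le n}\epsilon_{ijk}\,z_iz_{n+j}z_{2n+k}$$
satisfies the first bound in (7.1). Its $n^3$ monomials are orthonormal in $L^2(\gamma)$, which gives the second.

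*Step 2: a radial ridge function.* Let $f(w)=\sinh w/w=\int_0^1\cosh(tw)\,dt$. The function $\phi(z)=f(\sqrt{z\cdot z})$ is entire. For $z=x+iy$, write $\sqrt{z\cdot z}=w=a+ib$ with $a\ge0$. From $a^2-b^2=|x|^2-|y|^2$ and $a^2+b^2\le|x|^2+|y|^2$ we get
$$s:=|x|^2-a^2=|y|^2-b^2\ge0.$$
In particular $a\le|x|$ and $|z|\le|w|+2|x|$. Since $|f(w)|\le e^a\min(1,1/|w|)$,
$$|\phi(z)|\le e^{|x|},\qquad|\phi(z)|\le\frac{4(1+|x|)e^{|x|}}{1+|z|}.\tag{7.2}$$

We claim that
$$\phi(x)-\operatorname{Re}\phi(x+iy)\ge c\,e^{3|x|/4}\min(1,|y|^2).\tag{7.3}$$
The left side equals $\int_0^1[\cosh(t|x|)-\cosh(ta)\cos(tb)]\,dt$. The integrand is nonnegative, so we may keep only $t\in[7/8,1]$.

If $a\le|x|-1$, the integrand is at least $\cosh(t|x|)-\cosh(t|x|-t)\ge ce^{3|x|/4}$, and (7.3) follows.

If $a>|x|-1$, use
$$\cosh(t|x|)-\cosh(ta)=\int_a^{|x|}t^2vf(tv)\,dv\ge\tfrac12t^2sf(ta).$$
The integrand is then at least
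$$\tfrac12t^2sf(ta)+\cosh(ta)(1-\cos tb)\ge ce^{3|x|/4}(s+1-\cos tb).$$
Since $\int_{7/8}^1(1-\cos tb)\,dt\ge c\min(1,b^2)$ and $s+b^2=|y|^2$, (7.3) follows again.

*Step 3: inserting the cubic form.* Let $Q(z)=P(z)\phi(z/6)^3$. By (7.1) and (7.2),
$$|Q(z)|\le C(1+|x|)^3e^{|x|/2}\le Ce^{3|x|/4}.$$
By Cauchy's estimates on unit polydiscs in at most three variables, $\|D^jQ(z)\|\le Ce^{3|x|/4}$ and $\|D^j\phi(z)\|\le Ce^{|x|}$ for $j\le3$. Since $Q$ is real on $\mathbb R^d$, it follows that
$$|Q(x)-\operatorname{Re}Q(x+iy)|\le Ce^{3|x|/4}\min(1,|y|^2).$$

Fix a small absolute constant $\alpha>0$ and put $k(z)=z\cdot z+\phi(z)-1+\alpha Q(z)$. Then
$$k(x)-\operatorname{Re}k(x+iy)\ge|y|^2+ce^{3|x|/4}\min(1,|y|^2),\tag{7.4}$$
$$\|D^jk(x+iy)\|\le Ce^{|x|}\qquad(j=2,3).\tag{7.5}$$
Also $k(z)=\frac76z\cdot z+\tilde k(z)$, where the Taylor series of $\tilde k$ begins with $\alpha P$. By the Schwarz lemma, $|\tilde k(z)|\le C|z|^3$ for $|z|\le1$.

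*Step 4: the pair $(X,Y)$.* Let $H(z)=R^2k(z/R)$, and define $q$ by (6.1). By (7.4), that formula is valid for every real $x$, so $q$ decays faster than any exponential.

Consider (6.2) at the point $Rx$, with $t=R$. By (7.4) and (7.5), the bounds in Lemma 7 hold with $m=cR^2e^{3|x|/4}$ and $M=CR^2e^{|x|}$. For $C_1$ large,
$$m^3/M^2=c'R^2e^{|x|/4}\ge4d(d+\log M)\qquad\text{for all }x\in\mathbb R^d.$$
So $q>0$ on the range of $\nabla H$. By (7.4), $D^2H\succeq2I$ on $\mathbb R^d$, so this range is all of $\mathbb R^d$. Thus $q$ is the density of a centered random vector $W$ with
$$\mathbf Ee^{z\cdot W}=\exp\big(R^2k(z/R)\big).$$

Put $X=\beta\sigma W$, where $\beta\le1/4$ is a small absolute constant, and let $T=R\ell/\sigma$. By (7.5), for $|\operatorname{Re}z|\le4T$ the log-Laplace transform $K$ of $X$ satisfies
$$\|D^2K(z)\|\le C\beta^2\sigma^2e^{4\beta\ell}\le Ce\beta^2\le1/16.$$
Proposition 8 supplies $Y$ such that $(X,Y)$ is admissible and $D(X+Y)\le\exp(-c_3R^2\ell^2/\sigma^2)$.

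*Step 5: the entropy of $X_\sigma$.* The standardized version of $X_\sigma$ is $V=(\beta W+Z)/b_0$, where $b_0^2=1+\frac73\beta^2$. We have
$$\mathbf Ee^{\zeta\cdot V-\zeta\cdot\zeta/2}=e^{\Psi(\zeta)},\qquad\Psi(\zeta)=R^2\tilde k\Big(\frac{\beta\zeta}{b_0R}\Big).$$
For $\beta$ small, $|\Psi(\zeta)|\le|\zeta|^3/(4R)$ when $|\zeta|\le R$.

Let $h_{\mathbf n}$, $\mathbf n\in\mathbb Z_{\ge0}^d$, be the orthonormal Hermite polynomials. Put $a_{\mathbf n}=\mathbf Eh_{\mathbf n}(V)$ and $A_j=\sum_{|\mathbf n|=j}a_{\mathbf n}^2$. Then
$$e^{\Psi(\zeta)}=\sum_{\mathbf n}a_{\mathbf n}\frac{\zeta^{\mathbf n}}{\sqrt{\mathbf n!}}.$$
The cubic term of this series is $\alpha(\beta/b_0)^3P(\zeta)/R$. So (7.1) gives $A_3\ge cd^2/R^2$.

The functions $\zeta^{\mathbf n}/\sqrt{\mathbf n!}$ are $\gamma$-orthogonal on the ball $|\zeta|\le R$. Their squared norms there equal $\mathbf P(\Gamma_{d+|\mathbf n|}\le R^2)$, where $\Gamma_j$ is a standard Gamma variable of shape $j$. For $|\mathbf n|\le6$ this probability is at least $1/2$, by Markov's inequality. Since $R\ge C_1d$, Lemma 5 gives $\sum_{j\le6}A_j\le C$.

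Let $F=\sum_{|\mathbf n|=3}a_{\mathbf n}h_{\mathbf n}$. Then $\mathbf EF(Z)=0$ and $\mathbf EF(V)=\mathbf EF(Z)^2=A_3$. Expand $F^2$ in Hermite polynomials. Cauchy–Schwarz and hypercontractivity give
$$\mathbf EF(V)^2\le\Big(\sum_{j\le6}A_j\Big)^{1/2}\big(\mathbf EF(Z)^4\big)^{1/2}\le CA_3.$$
Let $p$ be the density of $V$. Since $\int(\sqrt p-\sqrt\varphi)^2\le D(V)$,
$$A_3^2=\Big(\int F\,(p-\varphi)\Big)^2\le2D(V)\int F^2(p+\varphi)\le CA_3\,D(V).$$
Hence $D(X_\sigma)=D(V)\ge cA_3\ge cd^2/R^2$. ∎

### Proof of Theorem 1(b)

Apply Proposition 9 with $R^2=\max\{C_1^2d^2,\ 1/(c_3\kappa)\}$. Then $D(X_\sigma+Y_\sigma)\le D(X+Y)\le e^{-L}$, and $D(X_\sigma)\ge c\min\{1,d^2\kappa\}$. ∎

### Proof of Theorem 1(c)

By (b), we may assume that $\kappa$ exceeds a large absolute constant. The function $t(a)=a^{-1}\log(e/a)$ is decreasing on $(0,1]$, and $t(\sigma)=\sqrt{\kappa L}$. Define $a$ by $t(a)=C_2\sqrt L$. Since $L\ge1$, $a$ is small when $C_2$ is large.

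Let $X=a(\Pi-1)$, where $\Pi$ is Poisson with mean 1, and let $T=t(a)/4$. For $|\operatorname{Re}z|\le4T$,
$$|K''(z)|=a^2|e^{az}|\le ea\le1/16.$$
For $C_2$ large, Proposition 8 gives an admissible pair with $D(X_\sigma+Y_\sigma)\le e^{-L}$.

If $\kappa\ge C_2^2$, then $a\ge\sigma$ and
$$\frac{\sqrt\kappa}{C_2}=\frac{t(\sigma)}{t(a)}\le\frac a\sigma\Big(1+\log\frac a\sigma\Big)\le\Big(\frac a\sigma\Big)^2.$$
The mutual information $I(X;X_\sigma)$ is at most the Shannon entropy of $\Pi$. So (2.1) gives $D(X_\sigma)\ge\log(a/\sigma)-C\ge\frac14\log\kappa-C$, which proves (c). ∎

## 8. Fisher information: proof of Theorem 3

Let $U$ have finite variance. By Stam's inequality, $J(U_t)$ is nonincreasing in $t$. So for $0<s<t$, de Bruijn's identity gives
$$D(U_s)\ge D(U_s)-D(U_t)=\int_{s^2}^{t^2}\frac{J(U_{\sqrt u})}{2\operatorname{Var}(U_{\sqrt u})}\,du\ge\frac{t^2-s^2}{2\operatorname{Var}(U_t)}\,J(U_t).\tag{8.1}$$

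**(a)** The first inequality follows from the logarithmic Sobolev inequality $J\ge2D$. For the second, suppose that $D(X_\sigma+Y_\sigma)\le e^{-L}$ with $L>0$. It suffices to show that $1/\kappa\ge C\ell$, with $C$ large, implies $J(X_\sigma)\le C\kappa$. Indeed, this gives $1/\kappa\le C(\ell+1/J(X_\sigma))$ in all cases.

Let $v=\operatorname{Var}(X_\sigma)\in[\sigma^2,2]$. Apply Theorem 2 with noise level $\sigma/\sqrt2$ and $\lambda=v/2$. Since $\log(e/\lambda)\le2\ell$, we have $\sigma^2\Lambda\ge1/(4\kappa)$, so its hypothesis holds. By (8.1),
$$J(X_\sigma)\le\frac{4v}{\sigma^2}\,D(X_{\sigma/\sqrt2})\le\frac{4v}{\sigma^2}\Big(\frac C{v\Lambda}+e^{-c/\kappa}\Big)\le C\kappa+8e^{2\ell-c/\kappa}\le C\kappa.$$

**(b)** Apply (8.1) with $U=X+Y$, $s=\sigma$ and $t=\sqrt2\sigma$. For every admissible pair,
$$J(X_\sigma+Y_\sigma)\le6\sigma^{-2}D(X+Y).\tag{8.2}$$

First suppose that $\ell\le1/\delta$. Proposition 9 with $d=1$ and $R^2=c/\delta$ gives a pair with $J(X_\sigma)\ge2D(X_\sigma)\ge\delta$ and $D(X+Y)\le\exp(-c\ell^2/(\sigma^2\delta))$. Since $\delta$ is small, the factor $6\sigma^{-2}$ in (8.2) is absorbed, and the claim follows.

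Now suppose that $\ell>1/\delta$, so that $\sigma$ is small. Put
$$t=\log\frac1\sigma,\qquad a^2=\frac{8\pi^2\sigma^2}t,\qquad\nu=\frac\sigma{a^2},\qquad T=\frac t{8a}.$$
Let $X=a(\Pi_\nu-\nu)$, where $\Pi_\nu$ is Poisson with mean $\nu$. For $|\operatorname{Re}z|\le4T$ we have $|K''(z)|=\sigma|e^{az}|\le\sqrt\sigma\le1/16$. Since $T^2\ge c\ell^3/\sigma^2$, Proposition 8 and (8.2) give an admissible pair with
$$J(X_\sigma+Y_\sigma)\le\exp(-c\ell^3/\sigma^2).$$

It remains to bound $J(X_\sigma)$ from below. Let $g(u)=\sin(2\pi(u/a+\nu))$. Since $|g|\le1$, integration by parts and Cauchy–Schwarz give
$$\mathcal I(X_\sigma)\ge\big(\mathbf Eg'(X_\sigma)\big)^2=\frac{4\pi^2}{a^2}e^{-4\pi^2\sigma^2/a^2}=\frac t{2\sigma^{3/2}}.$$
Since $\operatorname{Var}(X_\sigma)\ge\sigma$, we obtain $J(X_\sigma)\ge t/(2\sqrt\sigma)-1\ge\delta$. ∎

## References

1. S. G. Bobkov, G. P. Chistyakov, F. Götze, *Regularized distributions and entropic stability of Cramer's characterization of the normal law*, arXiv:1504.02961.
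2. S. G. Bobkov, G. P. Chistyakov, F. Götze, *Stability of Cramer's characterization of normal laws in information distances*, arXiv:1512.03571.
3. G. P. Chistyakov, L. B. Golinskii, *Order-sharp estimates for the stability of decompositions of the normal distribution in the Lévy metric*, J. Math. Sci. 72 (1994).
4. T.-C. Dinh, S. Ghosh, H.-S. Tran, M.-H. Tran, *Gaussian fluctuations for spin systems and point processes: near-optimal rates via quantitative Marcinkiewicz's theorem*, arXiv:2107.08469.
5. A. Eremenko, A. Fryntov, *Stability in the Marcinkiewicz theorem*, arXiv:2106.14078.
6. L. Gavalakis, I. Kontoyiannis, M. Madiman, *The entropic doubling constant and robustness of Gaussian codebooks for additive-noise channels*, arXiv:2403.07209.
7. L. B. Golinskii, *Order-sharp estimate of stability for the multidimensional Cramér theorem in the uniform metric*, Dokl. Akad. Nauk SSSR 285 (1985), 1045–1047.
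8. A. Katsevich, *Saddle point approximation and central limit theorem for densities in high dimensions*, arXiv:2510.21545.
9. M. Michelen, J. Sahasrabudhe, *Central limit theorems and the geometry of polynomials*, arXiv:1908.09020.
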